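# Parabolic boundary value problems in $L^2$ on Lipschitz cylinders, with coefficients discontinuous in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro, Rodríguez-López and Staubach solved the $L^2$ Dirichlet, Neumann and regularity problems on Lipschitz cylinders for symmetric, time-independent, Hölder continuous coefficients. We solve all three problems, on every bounded Lipschitz cylinder, for coefficients that are square-Dini in space and satisfy a condition in time weaker than VMO. We also show that the condition in time cannot be dropped: the $L^2$ Dirichlet and regularity estimates can fail for a symmetric matrix that depends only on $t$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, and put $\Sigma=\partial\Omega\times\mathbb R$. We consider
$$\partial_tu-\operatorname{div}(A(X,t)\nabla u)=0,\tag{1}$$
where $A$ is real, symmetric and measurable, with $\Lambda^{-1}\le A\le\Lambda$.

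### Previous results

- For the heat equation, the $L^2$ problems were solved by Fabes–Salsa [FS] and Brown [B]. Castro, Rodríguez-López and Staubach [CRS] treated time-independent Hölder coefficients for $n\ge3$.
- In the half-space, Nyström [N1] and Auscher–Egert–Nyström [AEN] treated symmetric coefficients independent of time and of the transverse variable. The paper [AEN] also allows small time-dependent $L^\infty$ perturbations.
- Nyström [N2] recently proved the local $L^2$ Dirichlet estimate when $A$ converges at a square-Dini rate to a boundary trace that is uniformly continuous in time. He does not treat the Neumann and regularity problems.
- Under Carleson conditions on $A$, Dindoš–Li–Pipher solved the regularity problem for some $p>1$ [DLP1]. They solved the Neumann problem when both the Carleson norm and the Lipschitz constant are small [DLP2]. See [U] for perturbation theory.
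- For transversally independent coefficients that are only measurable in time, the Dirichlet problem is solvable for some large $p$ [AEN2]. Nyström [N3] found a smooth symmetric $A(x,t)$ in the half-space for which the $L^2$ estimate fails at large scales.

To our knowledge, apart from changes of the time variable, the known $L^2$ results on arbitrary Lipschitz cylinders require the boundary coefficients to be locally $L^\infty$-close to time-independent ones. We remove this requirement.

### New results

For a bounded function $M$ on $\mathbb R$, write $M_I$ for its average over an interval $I$, and set
$$[M]_h=\sup_{I'\subset I,\ |I|\le h}\frac1{|I|}\Big|\int_{I'}(M-M_I)\,dt\Big|,\qquad [M]=[M]_\infty ,$$
where $I'$ and $I$ are intervals. We say that $M$ satisfies **(Z)** if $[M]_h\to0$ as $h\to0$. Equivalently, a primitive of $M$ lies in the little Zygmund class.

Every bounded VMO function satisfies (Z). So do the indicator functions of Kahane's nontrivial "smooth sets" [K], which are not in VMO. Thus (Z) allows coefficients that take exactly two values, arbitrarily far apart.

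**Hypothesis (H).** The boundary $\partial\Omega$ is covered by finitely many open coordinate cylinders. In each of them $\Omega=\{(x,y):y>\varphi(x)\}$ and
$$|A(x,y,t)-A^0(x,t)|\le\omega(y-\varphi(x)),\qquad \int_0^1\omega(r)^2\frac{dr}r<\infty,$$
where $\omega$ is nondecreasing and $A^0$ satisfies one of the following:

- **(a)** $A^0$ is uniformly continuous in $x$, uniformly in $t$, and each $A^0(x,\cdot)$ satisfies (Z).
- **(b)** $A^0$ is uniformly continuous in $t$, uniformly in $x$.

In particular, (H) holds if $A$ is Hölder or square-Dini continuous in $X$, uniformly in $t$, and VMO in $t$.

Let $d(X)=\operatorname{dist}(X,\partial\Omega)$. The cone $\Gamma(z)$ at $z\in\Sigma$ consists of the points $Z=(X,t)\in\Omega\times\mathbb R$ at parabolic distance less than $2d(X)$ from $z$. Let $W(Z)$ be the parabolic ball about $Z$ of radius $d(X)/2$. Put
$$Nu(z)=\sup_{\Gamma(z)}|u|,\qquad \widetilde NG(z)=\sup_{Z\in\Gamma(z)}\big(\operatorname{avg}_{W(Z)}|G|^2\big)^{1/2}.$$
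For gradients, a nontangential limit $G_0(z)$ means that $\operatorname{avg}_{W(Z)}|G-G_0(z)|\to0$ as $Z\to z$ in $\Gamma(z)$. We write $\partial_Au$ for the inner conormal derivative and $D_t^\alpha$ for the multiplier $|\tau|^\alpha$. Finally,
$$\|f\|_{H^{1,1/2}}=\|f\|_2+\|\nabla_Tf\|_2+\|D_t^{1/2}f\|_2 .$$

**Theorem 1.** *Assume (H). Consider data on $\Sigma$, and weak solutions of (1) in $\Omega\times\mathbb R$, that vanish for $t<0$. Boundary values are taken nontangentially almost everywhere.*

- **(N)** *For $g\in L^2(\Sigma)$ there is a unique solution with $\widetilde N(\nabla u)\in L^2$ and $\partial_Au=g$. It satisfies $\|\widetilde N(\nabla u)\|_2\le C\|g\|_2$, and its trace is in $H^{1,1/2}$ locally in time.*
- **(R)** *For $f\in H^{1,1/2}(\Sigma)$ there is a unique solution with $\widetilde N(\nabla u)\in L^2$ and $u=f$. It satisfies $\|\widetilde N(\nabla u)\|_2\le C\|f\|_{H^{1,1/2}}$.*
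- **(D)** *There is $\epsilon>0$ such that, for $2-\epsilon<p<\infty$ and $f\in L^p(\Sigma)$, there is a unique solution with $Nu\in L^p$ and $u=f$. It satisfies $\|Nu\|_p\le C_p\|f\|_p$.*

Case (a) is the main new result, for all three problems. Case (b) is the class of [N2], for which we add (N) and (R).

Solutions on $(0,T)$ are obtained by extending the data and restricting. If $A$ is Hölder in $X$, interior estimates replace $\widetilde N$ by $N$. The nontangential bound for $D_t^{1/2}u$ stated in [CRS] follows from the gradient and trace bounds by [D]. The square-Dini condition is already optimal for elliptic equations [FJK].

**Theorem 2.** *For every $n\ge2$ there exist a bounded Lipschitz domain $\Omega$, an exponent $q\in(1,2)$, and a symmetric uniformly elliptic matrix $A=A(t)$ taking at most five values, with the following properties. For variational solutions with Lipschitz data $f$ supported in $\partial\Omega\times(0,1)$:*

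- *the estimate $\|Nu\|_p\le C\|f\|_p$ fails for every $1<p\le q'$;*
- *the estimate $\|\widetilde N(\nabla u)\|_p\le C(\|f\|_p+\|\nabla_Tf\|_p+\|D_t^{1/2}f\|_p)$ fails for every $q\le p<\infty$.*

*In particular, both fail for $p=2$.*

So time-independence cannot simply be deleted from [CRS], even for coefficients constant in space. In contrast with [N3], the failure is local. We do not claim that (Z) is necessary, and Theorem 2 makes no assertion about the Neumann problem.

**Methods.** The Rellich identity and the use of quarter derivatives come from [B]. The new step is to isolate the effect of the time oscillation as an explicit boundary layer. This layer need not be small, but it enters the Rellich identity with a favourable sign. The perturbation argument of Section 4 is modelled on [AA]. The counterexample is a multiplicative cascade in the spirit of [CFK].

We use classical parabolic theory freely: the Caccioppoli, De Giorgi–Nash–Moser and Aronson estimates, and boundary regularity for constant coefficients.

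## 2. Graph domains

In Sections 2–4, $\mathcal O=\{(x,y):y>\varphi(x)\}$ with $\|\nabla\varphi\|_\infty\le L$. Put
$$\mu=y-\varphi(x),\qquad \nu=(-\nabla\varphi,1),\qquad \mathbb Du=(\nabla u,D_t^{1/2}u).$$
We regard functions as functions of $\mu$ with values in $L^2(dx\,dt)$, whose norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The operators $\nabla$ and $\operatorname{div}$ refer to $X=(x,y)$, whereas $\nabla_x$ is taken at fixed $\mu$. Implicit constants depend on $n,\Lambda,L$.

The *energy class* is defined by $\mathbb Du\in L^2(\mathcal O\times\mathbb R)$. For elliptic $B$ and $F\in L^2$, the equation $\partial_tw=\operatorname{div}(B\nabla w+F)$ is well posed in this class, modulo constants. This holds in the whole space, and in $\mathcal O\times\mathbb R$ with Dirichlet or conormal data in the energy trace spaces. It follows from Kaplan's coercivity argument; see [AEN, §2.3].

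Now let $B=B(x,t)$ be elliptic and independent of $y$. Let $\mathcal S_B$ be the class of solutions of $\partial_tu=\operatorname{div}(B\nabla u)$ in $\mathcal O\times\mathbb R$ with
$$\sup_{r>0}\frac1r\int_r^{2r}\|\mathbb Du\|^2d\mu<\infty.$$
The *Cauchy data* of $u$ are $f=u(0)$, modulo constants, and $g=\nu\cdot B\nabla u(0)$. Put $\|f\|_{\dot H}=\|\nabla_xf\|+\|D_t^{1/2}f\|$, and let $\mathcal R=\dot H\times L^2$.

After flattening the boundary, the following facts are contained in [AEN, §2].

**(F1)** For $u\in\mathcal S_B$, the function $\mathbb Du(\mu)$ is continuous on $[0,\infty)$, smooth on $(0,\infty)$, and tends to $0$ at infinity. Moreover,
$$\|\mathbb Du(0)\|\approx\sup_\mu\big(\|\mathbb Du\|+\mu\|\partial_\mu\mathbb Du\|\big)\approx\Big(\int_0^\infty\mu\|\partial_\mu\mathbb Du\|^2d\mu\Big)^{1/2}.$$

**(F2)** For $u\in\mathcal S_B$, we have $\|\widetilde N(\nabla u)\|\lesssim\|\mathbb Du(0)\|$, and $\nabla u$ has the nontangential limit $\nabla u(0)$ almost everywhere (Theorem 2.12 there).

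**(F3)** The same statements hold below the graph. The space $\mathcal R$ is the topological direct sum of the Cauchy data from above and from below. The projection $P_B$ onto the first summand is Lipschitz in the flattened coefficients, measured in $L^\infty$.

**(F4)** If $B$ is symmetric and independent of $t$, every $u\in\mathcal S_B$ satisfies the Rellich estimates
$$\|\mathbb Du(0)\|\lesssim\|f\|_{\dot H},\qquad \|\mathbb Du(0)\|\lesssim\|g\|.\tag{2}$$

If $u$ is an energy solution, then $u(\cdot+\mu')\in\mathcal S_B$ for almost every $\mu'>0$. Applying (F1) and averaging in $\mu'$ gives
$$\|\mathbb Du(\mu)\|+\mu\|\partial_\mu\mathbb Du(\mu)\|\lesssim\mu^{-1/2}\|\mathbb Du\|_{L^2(\mathcal O\times\mathbb R)}.\tag{3}$$

## 3. The Rellich estimates

**Proposition 3.** *There is $\delta_0=\delta_0(n,\Lambda,L)>0$ such that (2) holds on $\mathcal S_M$ whenever $M=M(t)$ is real symmetric, $\Lambda^{-1}\le M\le\Lambda$, and $[M]\le\delta_0$.*

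*Proof.* We may take $u$ real. Put $\mathsf H=\|\mathbb Du(0)\|$ and $\delta=[M]$.

**Step 1: preliminary bounds.** Every spatial derivative of $u$ is a solution, and $\partial_tu=M:\nabla^2u$. By (F1) and Caccioppoli's inequality on the strips $r<\mu<2r$,
$$\int_0^\infty\mu^3\|\partial_\mu\nabla^2u\|^2d\mu\lesssim\mathsf H^2,$$
and $\|\nabla^2u(\mu)\|\to0$ at infinity. Hardy's inequality gives $\int\mu\|\nabla^2u\|^2d\mu\lesssim\mathsf H^2$. Using Caccioppoli's inequality again,
$$\int_0^\infty m(\mu)^2\frac{d\mu}\mu\lesssim\mathsf H^2,\qquad m(\mu):=\sum_{j=1}^3\mu^j\|\nabla^{j+1}u(\mu)\|.\tag{4}$$

For functions on $(0,\infty)$ and $\ell>0$, we have the elementary inequalities
$$\ell^{-1}\!\int|\phi|^2\lesssim\int\mu|\phi'|^2+\ell^{-4}\!\int\mu^3|\phi|^2,\qquad \ell^{-3}\!\int|\phi|^2\lesssim\ell^{-1}\!\int|\phi'|^2+\ell^{-4}\!\int\mu|\phi|^2.$$
Apply them, with $\ell=|\tau|^{-1/2}$, to the time Fourier transforms of $\nabla u$ and $u$ respectively. By (4),
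$$\mathsf E^2:=\int_0^\infty\big(\|D_t^{1/4}\nabla u\|^2+\|D_t^{3/4}u\|^2\big)d\mu\lesssim\mathsf H^2.$$
Integrating $\partial_\mu\|D_t^{1/2}u\|^2$ also gives $\|D_t^{1/2}f\|\le\mathsf E$.

**Step 2: the Rellich identity.** Let $\mathsf I=\int_0^\infty\langle\partial_tu,\partial_yu\rangle\,d\mu$, so that $|\mathsf I|\le\mathsf E^2$. Integrate
$$\partial_y(M\nabla u\cdot\nabla u)=2\operatorname{div}(\partial_yu\,M\nabla u)-2\,\partial_yu\,\partial_tu$$
over strips, and pass to the limit using (F1). This gives
$$\iint_{\mu=0}\big(M\nabla u\cdot\nabla u-2g\,\partial_yu\big)\,dx\,dt=2\mathsf I.\tag{5}$$
On the boundary, $\nabla u=\xi+(\partial_yu)\nu$ with $\xi=(\nabla_xf,0)$. The integrand therefore equals $M\xi\cdot\xi-(\partial_yu)^2M\nu\cdot\nu$. Hence
$$\mathsf H^2\lesssim\|\nabla_xf\|^2+\mathsf E^2.\tag{6}$$

**Step 3: narrow frequency bands.** Let $0<\rho<1/2$. Constants that depend on $\rho$ are written $C_\rho$; all other constants are independent of $\rho$. We write $\eta=C_\rho\delta^{1/8}$ and assume $\eta\le1$.

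Choose $k$ with $\hat k\in C_c^\infty(1-\rho,1+\rho)$ and $\int_0^\infty|\hat k(\ell^2)|^2d\ell/\ell=1$. Let $Q_\ell$ be convolution in $t$ with $k_\ell=\ell^{-2}k(\cdot/\ell^2)$, and put $v_\ell=Q_\ell u$. Then
$$\|\partial_tv_\ell-i\ell^{-2}v_\ell\|\le\rho\,\ell^{-2}\|v_\ell\|.\tag{7}$$

For families indexed by $\ell>0$, define
$$\langle\!\langle G,G'\rangle\!\rangle=\int_0^\infty\!\!\int_0^\infty\langle G_\ell,G'_\ell\rangle\frac{d\mu\,d\ell}{\ell^2},\qquad |||\phi|||^2=\langle\!\langle\nabla\phi,\nabla\phi\rangle\!\rangle+\langle\!\langle\phi/\ell,\phi/\ell\rangle\!\rangle.$$
For families $b_\ell(x,t)$ on the boundary, define
$$\|b\|_*^2=\int_0^\infty\|b_\ell\|^2\frac{d\ell}\ell,\qquad (b,\phi)=\int_0^\infty\langle b_\ell,\phi_\ell(0)\rangle\frac{d\ell}{\ell^2}.$$
The trace inequality gives $\|\phi(0)/\ell\|_*\le|||\phi|||$.

Put $\mathcal I(\phi)=\operatorname{Re}\langle\!\langle i\phi/\ell,\partial_y\phi\rangle\!\rangle$. Since $u$ is real, Plancherel's theorem and (7) yield
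$$|||v|||\approx\mathsf E,\qquad\|v(0)/\ell\|_*\approx\|D_t^{1/2}f\|,\qquad\|Qg\|_*\le\|g\|,\qquad\mathsf I=2\mathcal I(v)+O(\rho\mathsf H^2).\tag{8}$$

Let $M_\ell(t)$ be the average of $M$ over $(t-\ell^2,t+\ell^2)$, and set
$$\mathfrak a(\phi,\phi')=\langle\!\langle i\phi/\ell,\phi'/\ell\rangle\!\rangle+\langle\!\langle M_\ell\nabla\phi,\nabla\phi'\rangle\!\rangle.$$
Taking real and imaginary parts shows that $|\mathfrak a(\phi,\phi)|\gtrsim|||\phi|||^2$.

**Step 4: the equation for $v$.** Put $K_\ell F=Q_\ell(MF)-M_\ell Q_\ell F$. Clearly $\|K_\ell F\|\le C_\rho\|F\|$.

Let $\Theta(s)=\int_t^s(M-M_\ell(t))$. Apply the definition of $[M]$ on the interval with centre $t$ and radius $\ell^2+|t-s|$. This gives
$$|\Theta(s)|\lesssim\delta\ell^2(1+|t-s|/\ell^2)^2.$$
Since $\int k=0$, we have $Q_\ell M(t)=\int k_\ell(t-s)\Theta'(s)\,ds$ and
$$K_\ell F(t)-(Q_\ell M)F(t)=\int k_\ell(t-s)\Theta'(s)\big(F(s)-F(t)\big)\,ds.$$
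Integration by parts and Minkowski's inequality give
$$|Q_\ell M|\le C_\rho\delta,\qquad\|K_\ell F-(Q_\ell M)F\|\le C_\rho\delta\ell^2\|\partial_tF\|.\tag{9}$$

Set $R_\ell=K_\ell\nabla u$. Since $K_\ell$ commutes with $\nabla$,
$$\mu\|\nabla R_\ell(\mu)\|\le C_\rho\min\{1,\delta(1+\ell^2/\mu^2)\}\,m(\mu)\le\eta\,(1+\ell/\mu)^{1/4}m(\mu).\tag{10}$$
Define the boundary family $c_\ell=(Q_\ell M)\,\nabla u|_{\mu=\ell}$. By (4) and (9),
$$|c_\ell|\le\eta|\nabla u(\ell)|,\qquad\|\ell\nabla_xc\|_*+\|R_\ell(\ell)-c_\ell\|_*\lesssim\eta\mathsf H.\tag{11}$$

As $\nabla u$ is a solution, (F2) and local boundedness give $\|N(\nabla u)\|\lesssim\mathsf H$. Since $M$ is bounded, $|Q_\ell M|^2dt\,d\ell/\ell$ is a Carleson measure for the parabolic scaling. Carleson's embedding theorem, applied for each fixed $x$, gives
$$\|c\|_*\le C_\rho\mathsf H.\tag{12}$$

For test functions $\phi_\ell$ with bounded support in $\mu$, the equation reads
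$$\int_0^\infty\big(\langle\partial_tv_\ell,\phi_\ell\rangle+\langle M_\ell\nabla v_\ell+R_\ell,\nabla\phi_\ell\rangle\big)d\mu=-\langle Q_\ell g,\phi_\ell(0)\rangle.$$
Let $\widetilde R_\ell(\mu)=R_\ell(\max(\mu,\ell))$. Dropping subscripts,
$$\int_0^\infty\langle R,\nabla\phi\rangle\,d\mu=\int_0^\ell\langle R-R(\ell),\nabla\phi\rangle\,d\mu-\int_0^\infty\langle\operatorname{div}\widetilde R,\phi\rangle\,d\mu-\langle R(\ell)\cdot\nu,\phi(0)\rangle.$$
By Hardy's inequality and (10),
$$\frac1\ell\int_0^\ell\|R-R(\ell)\|^2d\mu\le\frac4\ell\int_0^\ell\mu^2\|\partial_\mu R\|^2d\mu\lesssim\eta^2\int_0^\ell\Big(\frac\mu\ell\Big)^{1/2}m^2\frac{d\mu}\mu,$$
and
$$\ell\int_0^\infty\|\operatorname{div}\widetilde R\|^2d\mu\lesssim\eta^2\Big(m(\ell)^2+\int_\ell^\infty\frac\ell\mu\,m^2\frac{d\mu}\mu\Big).$$
By (4), both right sides have integral $O(\eta^2\mathsf H^2)$ against $d\ell/\ell$. Using (7), (11) and density, we obtain
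$$\mathfrak a(v,\phi)=(c\cdot\nu-Qg,\phi)+O\big((\rho+\eta)\mathsf H\,|||\phi|||\big)\tag{13}$$
whenever $|||\phi|||<\infty$.

**Step 5: the first estimate in (2).** Take $\phi=v$ in (13). By (8) and (12),
$$\mathsf E^2\le C_\rho\mathsf H\|D_t^{1/2}f\|+C(\rho+\eta)\mathsf H^2.$$
Insert this in (6). Choosing $\rho$ small, and then $\delta_0$ small, gives $\mathsf H\lesssim\|f\|_{\dot H}$.

**Step 6: the boundary layer.** The term $c\cdot\nu$ in (13) need not be small. We construct an approximate solution with this boundary datum.

Let $\varphi_\ell$ be the convolution of $\varphi$ with an even, compactly supported mollifier at scale $\ell$. Put $\nu_\ell=(-\nabla\varphi_\ell,1)$ and
$$\beta_\ell(x)^2=|\ell\nabla^2\varphi_\ell|^2+\frac1\ell\int_0^\ell\big(|\partial_\mu\varphi_\mu|^2+|\nabla\varphi_\mu-\nabla\varphi_\ell|^2\big)d\mu.$$
Then $\beta_\ell\lesssim1$ and $|\varphi-\varphi_\ell|\le\ell\beta_\ell$.

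Each term in $\beta_\ell$ is a convolution of $\nabla\varphi$ with a mean-zero kernel supported at scale $\ell$. Localisation and Plancherel's theorem show that $\beta_\ell^2\,dx\,d\ell/\ell$ is a Carleson measure of norm $O(1)$. Carleson's embedding theorem for each fixed $t$, together with (11), gives
$$\|\epsilon\|_*\lesssim\eta\mathsf H,\qquad\text{where }\epsilon_\ell:=\beta_\ell|c_\ell|+\ell|\nabla_xc_\ell|.\tag{14}$$

Define
$$a=M_\ell\nu_\ell\cdot\nu_\ell,\qquad\kappa=e^{i\pi/4}a^{-1/2},\qquad\gamma=\frac{c_\ell\cdot\nu_\ell}a,\qquad\mathcal E=\exp\Big(-\kappa\,\frac{y-\varphi_\ell(x)}\ell\Big),$$
$$w_\ell=\ell\gamma\kappa^{-1}\mathcal E,\qquad\Phi_\ell=-\gamma\,\mathcal E\,M_\ell\nu_\ell.$$
We have $|\mathcal E|\lesssim e^{-b\mu/\ell}$ for some $b>0$. Direct differentiation, using $a\kappa^2=i$, gives
$$|M_\ell\nabla w-\Phi|+|\ell\operatorname{div}\Phi-iw/\ell|\lesssim\epsilon\,e^{-b\mu/\ell}.\tag{15}$$
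In particular, $|||w|||<\infty$ by (12) and (14). Integrating by parts,
$$\mathfrak a(w,\phi)=-(\Phi(0)\cdot\nu,\phi)+O(\eta\mathsf H|||\phi|||).$$

Since $\mathcal E(0)=1+O(\beta)$, we have
$$c\cdot\nu+\Phi(0)\cdot\nu=V\cdot\nu+O(\epsilon),\qquad V:=c-\gamma M_\ell\nu_\ell.$$
By the choice of $\gamma$, $V\cdot\nu_\ell=0$. Let $V'$ denote the $x$-components of $V$, and let $\chi(x,\mu)=\varphi_\mu-\varphi_\ell$. Then $V\cdot\nu=-V'\cdot\nabla_x\chi(0)$ and $\chi(\ell)=0$. Integrating first in $\mu$ and then by parts in $x$,
$$\int V\cdot\nu\,\overline{\phi(0)}\,dx=\int_0^\ell\!\!\int\Big(\partial_\mu\chi\,\operatorname{div}_x(V'\bar\phi)-V'\cdot\nabla_x\chi\,\partial_\mu\bar\phi\Big)dx\,d\mu.$$
Now $\beta|V|+\ell|\nabla_xV|\lesssim\epsilon$. By the Cauchy–Schwarz inequality, $|(V\cdot\nu,\phi)|\lesssim\|\epsilon\|_*|||\phi|||$.

Subtracting from (13), we find
$$\mathfrak a(v-w,\phi)=-(Qg,\phi)+O\big((\rho+\eta)\mathsf H|||\phi|||\big).$$
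Taking $\phi=v-w$ gives
$$|||v-w|||\lesssim\mathsf G:=\|g\|+(\rho+\eta)\mathsf H\lesssim\mathsf H.\tag{16}$$

**Step 7: the sign.** We have $\partial_yw=-\kappa w/\ell$ and $\operatorname{Re}(-i\bar\kappa)=-(2a)^{-1/2}$. Together with (15), this gives
$$\mathcal I(w)=-\langle\!\langle(2a)^{-1/2}w/\ell,w/\ell\rangle\!\rangle\le-b_1|||w|||^2+C\eta^2\mathsf H^2$$
with $b_1>0$. By (8) and (16), $\mathsf I\le-b_2\mathsf E^2+C\mathsf G\mathsf H$ with $b_2>0$. Identity (5) now yields
$$\mathsf H^2\le\|\nabla u(0)\|^2+\mathsf E^2\lesssim\mathsf H\|g\|+(\rho+\eta)\mathsf H^2.$$
Choosing $\rho$ and then $\delta_0$ small proves the second estimate in (2). ∎

## 4. Solvability and perturbation in a graph domain

Call a real symmetric matrix $B_0$, with $\Lambda^{-1}\le B_0\le\Lambda$, a *model* if either $B_0=M(t)$ with $[M]\le\delta_0$, or $B_0=B_0(x)$.

**Proposition 4.** *There is $\epsilon_0>0$ with the following property. Suppose $B=B(x,t)$ and $\|B-B_0\|_\infty\le\epsilon_0$ for a model $B_0$. Then every energy solution with $f\in\dot H$ or $g\in L^2$ belongs to $\mathcal S_B$ and satisfies (2).*

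*Proof.* Join the flat heat equation to the given one in three stages. First deform the graph linearly from $0$ to $\varphi$. Then deform the matrix linearly from the identity to $B_0$, and finally from $B_0$ to $B$. The flattened coefficients vary continuously in $L^\infty$.

In the first two stages, (2) holds uniformly by Proposition 3 or (F4). In the third, each $h$ in the range of the current projection satisfies $\|h-P_{B_0}h\|_{\mathcal R}\lesssim\epsilon_0\|h\|_{\mathcal R}$ by (F3). So (2) persists if $\epsilon_0$ is small.

Let $\mathcal R_E$ be the space of pairs $(f,g)$ in the energy trace spaces. For $h\in\mathcal R_E$, solve the transmission problem across the graph with jump $h$ in the energy class. Its Cauchy data from above define a projection $P_B^E$ on $\mathcal R_E$, which is Lipschitz in the coefficients.

If $h\in\mathcal R\cap\mathcal R_E$, then (F3) gives a second solution with the same jump. The difference $w$ solves the equation in the whole space. By (F1) and (3), $\|\mathbb Dw(\mu)\|\to0$ as $|\mu|\to\infty$. By (F1), $\|\mathbb Dw(\mu)\|\lesssim\|\mathbb Dw(\mu')\|$ for $\mu'<\min(\mu,0)$. Hence $\mathbb Dw=0$. Thus the two solutions agree, and so do the two projections on $\mathcal R\cap\mathcal R_E$.

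On $P_B(\mathcal R\cap\mathcal R_E)$, the maps $h\mapsto f$ and $h\mapsto g$ are bounded below in the intersection norms, uniformly along the path. This follows from (2) and the energy estimate. For the flat heat equation they are onto, by the Fourier transform. The projections vary continuously, so the method of continuity shows that the maps are onto along the whole path. Uniqueness of energy solutions finishes the proof. ∎

For a boundary point $z=(P,t_0)$, let $T_r(z)$ and $\Delta_r(z)$ be the intersections of $B(P,r)\times(t_0-r^2,t_0+r^2)$ with the cylinder and with its boundary. Put
$$\mathcal C_rG(z)=\sup_{s\le r}\operatorname{avg}_{T_s(z)}|G|.$$
Then $\mathcal C_\infty G\lesssim\mathcal M(\widetilde NG)$, where $\mathcal M$ is the parabolic Hardy–Littlewood maximal operator on the boundary. Define
$$\|w\|_{\mathcal X}=\sup_r\Big(\frac1r\int_r^{2r}\|\nabla w\|^2d\mu\Big)^{1/2}+\|\mathcal C_\infty(\nabla w)\|+\|w(0)\|_{\dot H},\qquad\|F\|_{\mathcal Y}^2=\int_0^\infty\|F\|^2\frac{d\mu}\mu.$$

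**Proposition 5.** *Let $B$ be as in Proposition 4. Suppose that*
$$\epsilon_1^2:=\sum_{j\in\mathbb Z}\|\widetilde A-B\|^2_{L^\infty(2^j\le\mu<2^{j+1})}$$
*is sufficiently small. Let $w$ be in the energy class and solve $\partial_tw=\operatorname{div}(\widetilde A\nabla w+F_1+F_2)$, where $F_1\in H^1(\mathbb R_+;L^2)$ and $F_2\in L^2\cap\mathcal Y$.*

*Let $\mathsf d$ be either $\|w(0)\|_{\dot H}$ or the $L^2$ norm of the weak normal trace of $\widetilde A\nabla w+F_1+F_2$. If $\mathsf d<\infty$, then*
$$\|w\|_{\mathcal X}\lesssim\mathsf d+\|F_1\|_{H^1(\mathbb R_+;L^2)}+\|F_2\|_{\mathcal Y},$$
*and $\nabla w$ has nontangential limits almost everywhere.*

*Proof.* Assume first that $\widetilde A=B$.

Extend $F_1$ evenly in $\mu$, and let $W_1$ be the whole-space energy solution with this source. Difference quotients in $\mu$ give $\mathbb DW_1\in H^1(\mathbb R;L^2)$. Hence $\sup_\mu|\mathbb DW_1|\in L^2$. This bounds $\|W_1\|_{\mathcal X}$ and both boundary traces by $\|F_1\|_{H^1}$. It also gives nontangential limits, by Lebesgue differentiation.

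Next, let $W^j$ be the whole-space energy solution with source $F^j=F_2\mathbf 1_{\{2^j\le\mu<2^{j+1}\}}$. Put $a_j=\|F^j\|_{\mathcal Y}$ and $W_2=\sum W^j$. Then $\|\mathbb DW^j\|_{L^2}\lesssim2^{j/2}a_j$. Applying (3) below the level $2^j$ gives
$$\|\partial_\mu\mathbb DW^j(\mu)\|\lesssim(2^j-\mu)^{-3/2}2^{j/2}a_j\qquad(\mu<2^j).\tag{17}$$
By Young's inequality for sequences,
$$\int_0^\infty s\|\partial_\mu\mathbb DW_2(-s)\|^2ds\lesssim\sum a_j^2.$$
Apply (F1) to downward shifts of $W_2$. It follows that $W_2$ belongs to the class $\mathcal S_B$ below the graph, with Cauchy data of norm $O(\|F_2\|_{\mathcal Y})$. Its weak traces from above are the same.

Consider $G(\mu)=\nabla W_2(\mu)-\nabla W_2(-\mu)$ on $2^i\le\mu<2^{i+1}$. If $j\ge i+2$, then $W^j$ contributes $O(2^{i-j}a_j)$ to its $\mathcal Y$ norm, by (17). Otherwise it contributes $O(2^{(j-i)/2}a_j)$, by the energy bound. Therefore $\|G\|_{\mathcal Y}\lesssim\|F_2\|_{\mathcal Y}$. Moreover,
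$$\mathcal C_rG\lesssim\mathcal M\Big[\Big(\int_0^{Cr}|G|^2\frac{d\mu}\mu\Big)^{1/2}\Big].$$
So $\|\mathcal C_\infty G\|\lesssim\|F_2\|_{\mathcal Y}$, and $G$ has nontangential limit $0$ almost everywhere. With (F2) below the graph, this proves the required conclusions for $W_2$.

Proposition 4 applies to $w-W_1-W_2$. This settles the case $\widetilde A=B$.

In general, put $(\widetilde A-B)\nabla w$ into $F_2$. We have
$$\|(\widetilde A-B)\nabla w\|_{\mathcal Y}\lesssim\epsilon_1\|w\|_{\mathcal X},\qquad\|(\widetilde A-B)\nabla w\|_{L^2}\le\epsilon_1\|\nabla w\|_{L^2}.$$
The resulting Neumann series converges both in $\mathcal X$ and in energy. Its sum is $w$, by uniqueness in the energy class. The first case then applies to $w$ itself and gives the nontangential limits. ∎

## 5. Proof of Theorem 1

Constants may now also depend on $\Omega$ and on the moduli in (H).

### The local estimate

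Fix $z=(x_0,\varphi(x_0),t_0)\in\Sigma$ and a small $r$. Let $\zeta$ be a standard cutoff, equal to $1$ on $T_{2r}$ and to $0$ outside $T_{3r}$.

**Lemma 6.** *There is $r_0>0$ such that the following holds for $r\le r_0$. Let $u$ solve (1) in $T_{4r}$, with $u,\nabla u\in L^2(T_{4r})$. Let $\mathsf d$ be either $\|\zeta u\|_{\dot H(\Sigma)}$ or $\|\partial_Au\|_{L^2(\Delta_{4r})}$, with traces taken weakly. If $\mathsf d<\infty$, then*
$$\|\mathcal C_r(\nabla u)\|^2_{L^2(\Delta_r)}+\|\zeta u\|^2_{\dot H(\Sigma)}\lesssim\mathsf d^2+\frac1r\iint_{T_{4r}}\big(|\nabla u|^2+r^{-2}u^2\big),\tag{18}$$
*and $\nabla u$ has nontangential limits almost everywhere on $\Delta_r$.*

*Proof.* Extend the local graph to a global Lipschitz graph. Let $J=(t_0-16r^2,t_0+16r^2)$.

In case (a), let $B_0=M(t)$ be the extension of $A^0(x_0,\cdot)|_J$ by repeated even reflection. An interval $I$ folds onto an interval $I^*\subset J$ with $|I^*|\le|I|$. A subinterval of $I$ folds into whole copies of $J$ and at most two further subintervals of $I^*$. Comparing with $M_{I^*}$ gives
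$$[M]\le4[A^0(x_0,\cdot)]_{|J|}.$$
By equicontinuity in $x$, this tends to $0$ with $r$, uniformly in $z$.

In case (b), let $B_0=A^0(x,t_0)$ for $|x-x_0|<4r$, and the identity elsewhere.

In both cases $B_0$ is a model for small $r$. Set $B=A^0$ on $\{|x-x_0|<4r\}\times J$, and $B=B_0$ elsewhere. Set $\widetilde A=A$ on $T_{4r}$, and $\widetilde A=B$ elsewhere. By (H), the smallness conditions of Section 4 hold for $r\le r_0$. Rescale to $r=1$.

The function $w=\zeta u$ lies in $L^2_tH^1(\mathcal O)$, and $\partial_tw\in L^2_tH^{-1}(\mathcal O)$. By interpolation, $w$ is in the energy class. Put $\psi=u\,\partial_t\zeta-A\nabla u\cdot\nabla\zeta$. Then $w$ solves the equation of Proposition 5 with
$$F_1=-uB\nabla\zeta-e_n\int_\mu^\infty\psi\,d\mu',\qquad F_2=-u(\widetilde A-B)\nabla\zeta.$$
Since $B$ is independent of $\mu$, and $\sup_\mu\|u\nabla\zeta\|$ is controlled by the trace inequality,
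$$\|F_1\|_{H^1(\mathbb R_+;L^2)}+\|F_2\|_{\mathcal Y}\lesssim\|u\|_{L^2(T_4)}+\|\nabla u\|_{L^2(T_4)}.$$
The conormal datum is $\zeta\,\nu\cdot A\nabla u-\int_0^\infty\psi\,d\mu$. Proposition 5 now gives the lemma. ∎

### Parts (N) and (R)

Let $u$ be the variational solution that vanishes for $t<0$. In case (R), the energy estimate gives $\|u\|_{L^2_tH^1}\lesssim\|f\|_{H^{1,1/2}}$. In case (N), testing with $u-\operatorname{avg}_\Omega u$ gives $\|\nabla u\|_2\lesssim\|g\|_2$.

Sum (18) over a cover of $\Sigma$ by sets $\Delta_{r_0}$ with bounded overlap. In case (N), first subtract a constant from $u$ in each box and use the parabolic Poincaré inequality. This bounds $\|\mathcal C_{r_0}(\nabla u)\|_2$ by the norm of the data. Estimate (18) also gives the asserted trace regularity.

By the Caccioppoli, Moser and Poincaré inequalities, an $L^2$ Whitney average of $\nabla u$ is bounded by an $L^1$ average over a slightly larger set. Thus $\mathcal C_{r_0}(\nabla u)$ controls $\widetilde N(\nabla u)$ near the boundary. The remaining part of $\widetilde N(\nabla u)$ has $L^2$ norm $O(\|\nabla u\|_2)$. This proves the estimates.

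It remains to compare weak and pointwise boundary values. Any solution with $\widetilde N(\nabla u)\in L^2$ lies in $L^2_{t,\mathrm{loc}}H^1(\Omega)$. Summing oscillations along cones shows that it converges nontangentially to its Sobolev trace.

Suppose also that $A\nabla u$ has a nontangential limit $G_0$. By dominated convergence,
$$\frac1h\int_h^{2h}|A\nabla u-G_0|\,d\mu\to0\quad\text{in }L^1_{\rm loc}(dx\,dt).$$
Testing the equation with a cutoff that rises from $0$ to $1$ on $h<\mu<2h$ identifies the weak conormal derivative with the normal component of $G_0$.

Hence the variational solutions take their data nontangentially. Conversely, every solution in the stated classes is variational. The energy inequality gives uniqueness.

### Part (D)

Hypothesis (H) is invariant under time reversal, so Lemma 6 holds for the adjoint equation. Let $v$ be an adjoint solution in $T_{Kr}$ that vanishes on $\Delta_{Kr}$, where $K$ is large and fixed and $r$ is small. Put
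$$\mathcal N=\mathcal C_r(\nabla v)+r^{-1}\sup_{T_{Kr}}|v|.$$
For $\Delta_s\subset\Delta_{2r}$, estimate (18) and the boundary Caccioppoli, Moser and Poincaré inequalities give
$$\big(\operatorname{avg}_{\Delta_s}\mathcal C_s(\nabla v)^2\big)^{1/2}\lesssim\operatorname{avg}_{T_{Cs}}|\nabla v|\lesssim\inf_{\Delta_s}\mathcal N.$$
The averages at radii between $s$ and $r$ are also $O(\inf_{\Delta_s}\mathcal N)$. So $\mathcal N$ satisfies a reverse Hölder inequality with exponent $2$. Gehring's lemma gives $q>2$ such that
$$\big(\operatorname{avg}_{\Delta_r}\mathcal C_r(\nabla v)^q\big)^{1/q}\lesssim r^{-1}\sup_{T_{Kr}}|v|.\tag{19}$$

Apply this to the Green function $G=G(Z;\cdot)$, where $Z=(X,t)$. For Lipschitz data of compact support, $u(Z)=\int_\Sigma f\,\partial_AG$, and $|\partial_AG|\lesssim\mathcal C_r(\nabla G)$. At parabolic distance $R\gtrsim d(X)$ from $Z$,
$$G\lesssim(d(X)/R)^\alpha R^{-n}e^{-bR^2}$$
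for some $\alpha,b>0$. This follows from Aronson's bound, boundary Hölder continuity, and exponential decay in time on a bounded domain.

Cover each dyadic annulus of radius $R$ by boxes whose radius is a small multiple of $\min(R,r_0)$, and use (19). We obtain
$$Nu\lesssim\mathcal M(|f|^{q'})^{1/q'}.$$
For $p>q'$, density now gives existence, the estimate, and nontangential convergence.

For uniqueness, let $Nu\in L^p$ and suppose $u$ has zero nontangential limits. Let $\chi_h(X)$ be a cutoff equal to $0$ for $d(X)<h$ and to $1$ for $d(X)>2h$. For small $h$,
$$u(Z)=\iint(uA\nabla G-GA\nabla u)\cdot\nabla\chi_h.$$
Estimate this on Whitney boxes of size comparable to $h$. For a fixed small $r$,
$$|u(Z)|\lesssim\int_{\partial\Omega\times(-1,t+1)}N^{Ch}u\;\mathcal C_r(\nabla G),$$
where $N^{Ch}$ uses cones truncated at height $Ch$. By (19) and dominated convergence, the right side tends to $0$. ∎

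## 6. Proof of Theorem 2

We work first in the plane. For $|s|<1$ and a slope $\sigma$, put
$$M_s=\begin{pmatrix}1&s\\ s&1\end{pmatrix},\qquad\nu_\sigma=(-\sigma,1),\qquad a(\sigma,s)=M_s\nu_\sigma\cdot\nu_\sigma=1-2s\sigma+\sigma^2.$$

### Periodic cells

A *cell* $\mathfrak c=(\sigma(x),s(t))$ is a pair of $1$-periodic step functions, with $|s|<1$ and with finitely many jumps per period, all at rational points. Let $\bar\sigma,\bar s$ be their means, and put $\varphi(x)=\int_0^x\sigma$.

Let $U$ be the solution of $\partial_tU=\operatorname{div}(M_{s(t)}\nabla U)$ in $\{y>\varphi\}\times\mathbb R$ that vanishes on the boundary and has $U-(y-\bar\sigma x)$ bounded. It is obtained by solving a Dirichlet problem with bounded continuous data. By the maximum principle, $U$ is unique, periodic and positive, and
$$|U-(y-\bar\sigma x)|\le\sup|\varphi-\bar\sigma x|.\tag{20}$$
Let $U^*$ be the corresponding adjoint solution. We need four properties of $U$, whose analogues hold for $U^*$.

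1. **At infinity.** Interior estimates give $\nabla U=\nu_{\bar\sigma}+O(\mu^{-1})$ and $\nabla^2U=O(\mu^{-2})$.

2. **On flat sides.** The gradient is continuous up to the boundary away from the corners, even at jump times. Indeed, $U$ is smooth there on each interval $(t_{j-1},t_j]$ where $s$ is constant. Its value at $t_j$ is smooth and vanishes on the side, so the local $W^{2,1}_p$ estimates apply on the next interval for all finite $p$. We write $\nabla U=c\,\nu_\sigma$ and $\nabla U^*=c^*\nu_\sigma$ on the boundary.

3. **At a corner $X_0$.** For constant $s$, let $\theta_s<2\pi$ be the opening of the corner after the linear map $M_s^{-1/2}$. The positive homogeneous stationary solution $h_s$ vanishing on its sides has degree $\pi/\theta_s>1/2$. The local comparison theorem for the heat equation in Lipschitz cylinders [FGS] gives, near $X_0$,
$$U(\cdot,t_j)\approx h_{s(t_j-)},\qquad U^*(\cdot,t_j)\approx h_{s(t_j+)}.\tag{21}$$

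4. **A uniform corner bound.** Choose $\alpha\in(1/2,1)$ below all these degrees. On each time interval use the barrier $r^\alpha\cos(\alpha\theta)$, in the transformed polar coordinates with $\theta$ measured from the bisector. Together with (21), it gives $U\lesssim|X-X_0|^\alpha$ at all times. The usual barrier at a flat side and interior estimates then give
$$U/\mu+|\nabla U|+\mu|\nabla^2U|\lesssim|X-X_0|^{\alpha-1}.\tag{22}$$

We claim that, over the unit square,
$$\iint cc^*a(\sigma,s)=a(\bar\sigma,\bar s),\qquad\iint\sigma\,cc^*a(\sigma,s)=\bar\sigma\,a(\bar\sigma,\bar s).\tag{23}$$
Take $w=\partial_yU$ or $w=-\partial_xU$. The field $wM_s\nabla U^*-U^*M_s\nabla w$ has divergence $-\partial_t(wU^*)$. Its flux over one period in $x$ and $t$ is therefore the same through $y=\varphi+h$ and through $y=\bar\sigma x+R$.

As $R\to\infty$, property 1 gives the right sides of (23). As $h\to0$, property 2 and interior estimates give $\mu\nabla^2U\to0$ away from the corners. By (22), the integrands are dominated by $C|x-x_0|^{2\alpha-2}$, which is integrable. This gives the left sides.

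For a *state* $S=(\sigma_0,s_0)$ and $1\le q\le2$, define its *weight*
$$J_q(\mathfrak c;S)=\frac{a(S)}{a(\bar\sigma,\bar s)}\iint_{\{(\sigma,s)=S\}\cap[0,1]^2}c^q.$$
It is finite by (22), and continuous in $q$. Let $|S|$ denote the area of the region of integration.

**Lemma 7.**

1. *If $s$ is constant and $\sigma$ takes two values, then $J_2(\mathfrak c;S)=|S|$.*
2. *If $\sigma$ is constant, then $J_2(\mathfrak c;S)=|S|\,a(S)/a(\sigma,\bar s)$.*
3. *Let $\sigma$ take the values $0$ and $2$ on two half-periods. Let $s=1/2$ on $(-1/4,1/4)$ and $s=-1/2$ on $(1/4,3/4)$. Then $\Gamma:=\sum_SJ_2(\mathfrak c;S)>1$.*

*Proof.* In (1), $c=c^*$. By (23), the two weights have sum $1$ and give $\sigma$ the mean $\bar\sigma$. This determines them.

In (2), $U=y-\sigma x$ and $c=1$.

In (3), $s$ is even, so $c^*(x,t)=c(x,-t)$. By (23),
$$\iint c^2a=a(\bar\sigma,\bar s)+\tfrac12\iint(c-c^*)^2a.$$
It remains to show that $c\ne c^*$. The cosine of the angle between $M_s^{1/2}\nu_0$ and $M_s^{1/2}\nu_2$ is $(1-2s)/\sqrt{5-4s}$. Hence $\theta_{1/2}\ne\theta_{-1/2}$. By (21), at a jump time $c$ and $c^*$ behave like different powers of the distance to a corner. They are continuous away from the corners, so they differ on an open set. ∎

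### Inserting cells into a cell

Let $\mathfrak c$ be a cell. For each value $\sigma_0$ of $\sigma$, choose a step function $\tilde\sigma$ as above with mean $\sigma_0$. For each value $s_0$ of $s$, choose $\tilde s$ as above with mean $s_0$. Each state $S=(\sigma_0,s_0)$ then determines a cell $\mathfrak c_S=(\tilde\sigma,\tilde s)$.

Form $\mathfrak c^\varepsilon$ by replacing $\sigma_0$ with $\tilde\sigma(x/\varepsilon)$ and $s_0$ with $\tilde s(t/\varepsilon^2)$. Here $1/\varepsilon$ runs through the common multiples of the denominators of the jumps of $\mathfrak c$. Thus $\mathfrak c^\varepsilon$ is a cell with the same means as $\mathfrak c$.

**Lemma 8.** *For every state $S'$,*
$$\liminf_{\varepsilon\to0}J_q(\mathfrak c^\varepsilon;S')\ge\sum_SJ_q(\mathfrak c;S)\,J_q(\mathfrak c_S;S').$$

*Proof.* Extend all solutions by zero. We have $\varphi^\varepsilon\to\varphi$ uniformly and $s^\varepsilon\to s$ weak-$*$. By (20) and boundary Hölder estimates, the $U^\varepsilon$ are locally equicontinuous. Their spatial Hessians are equicontinuous in the interior, so we may pass to the limit in the equation. By uniqueness, $U^\varepsilon\to U$ locally uniformly.

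Fix an open rectangle in the $(x,t)$-plane on which the state of $\mathfrak c$ is $S$. There $\varphi=\sigma_0x+b$ for a constant $b$. Over this rectangle,
$$V^\varepsilon=\varepsilon\,U_S\big(x/\varepsilon,(y-b)/\varepsilon,t/\varepsilon^2\big)$$
solves the same equation as $U^\varepsilon$ and vanishes on the same boundary. By (20), $V^\varepsilon\to(y-\varphi)_+$ uniformly.

Let $z_0$ lie in the rectangle. On a parabolic cylinder of radius $2r$ about the corresponding boundary point, $U=c(z_0)(y-\varphi)_++O(r^2)$. So $w=U^\varepsilon-c(z_0)V^\varepsilon$ satisfies $\limsup_\varepsilon\sup|w|\lesssim r^2$ there, locally uniformly in $z_0$.

The function $|w|$ is a subsolution across the boundary. Hence $(M_{s^\varepsilon}:\nabla^2-\partial_t)|w|$ is a nonnegative measure. Its restriction to the flat sides is
$$a(\sigma^\varepsilon,s^\varepsilon)\,\big|c^\varepsilon-c(z_0)\,c_S(x/\varepsilon,t/\varepsilon^2)\big|\,dx\,dt.$$
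Test with a cutoff at scale $r$. In the upper limit, the average of this density over $|x-x_0|<r$, $|t-t_0|<r^2$ is $O(r)$. Covering compact sets and letting $r\to0$ gives
$$c^\varepsilon(x,t)-c(x,t)\,c_S(x/\varepsilon,t/\varepsilon^2)\to0\quad\text{in }L^1_{\rm loc}\text{ of the rectangle}.$$

Apply the Lipschitz function $\min(\cdot,K)^q$ and integrate over the set where the new state is $S'$. Periodic averaging, followed by $K\to\infty$, shows that the lower limit of $\iint(c^\varepsilon)^q$ over this set is at least
$$\iint_{\text{rectangle}}c^q\;\cdot\iint_{\{(\tilde\sigma,\tilde s)=S'\}\cap[0,1]^2}c_S^q.$$
Sum over the rectangles. The factors $a$ in the weights telescope. ∎

### The cascade

Fix an integer $L>2$ and a rational $s_*\in(1/2,1)$. Starting from the state $(1,0)$, make the following five insertions. In each, the proportions are fixed by preserving the mean, and values not mentioned are left unchanged. The last column follows from Lemma 7.

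| Step | Replacement | Effect on the weights $J_2$ |
|---|---|---|
| 1 | $\sigma=1\to\{0,2\}$ and $s=0\to\{\pm\frac12\}$, as in Lemma 7(3) | The total is multiplied by $\Gamma$. |
| 2 | $\sigma\in\{0,2\}\to\{-1,L\}$ | A fraction at least $\frac{L-2}{L+1}$ goes to $\sigma=-1$. |
| 3 | $s=-\frac12\to\{0,-s_*\}$ | A fraction $2-\frac1{s_*}$ of $(-1,-\frac12)$ goes to $(-1,0)$. |
| 4 | $\sigma=-1\to\{1,-L\}$ | A fraction $\frac{L-1}{L+1}$ goes to $\sigma=1$. |
| 5 | $s=\frac12\to\{0,s_*\}$ | A fraction $2-\frac1{s_*}$ of $(1,\frac12)$ goes to $(1,0)$. |

For steps 3 and 5, note that $a(\mp1,s)=2(1\pm s)$, and that the value $0$ occupies a fraction $1-1/(2s_*)$ of the time.

Each returning path uses exactly one of steps 3 and 5. Summing over paths, the weight that returns to $(1,0)$ is at least
$$\Gamma\,\frac{(L-2)(L-1)}{(L+1)^2}\Big(2-\frac1{s_*}\Big)$$
times the initial weight. Since $\Gamma>1$ is fixed, we can choose $L$ large and $s_*$ close to $1$ so that this factor exceeds $1$. Only finitely many elementary cells are involved. So the corresponding factor for $J_q$ also exceeds $1$ for some $q\in(1,2)$.

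Repeat the five steps, taking each $\varepsilon$ small enough in Lemma 8. We obtain cells $\mathfrak c_m$ with
$$|\sigma_m|\le L,\qquad s_m\in\{0,\pm\tfrac12,\pm s_*\},\qquad\iint_{[0,1]^2}c_m^q\to\infty.$$

### One domain and one operator

Take $r_m\to0$ rapidly. Choose disjoint $x$-intervals in $(0,1)$ of length $12r_m$. Choose two families of time intervals in $(0,1)$ of length $72r_m^2$, all disjoint.

On the $m$-th $x$-interval and the first $m$-th time interval, use $\mathfrak c_m$, rescaled parabolically by a small fixed multiple of $r_m$. On the second $m$-th time interval, use the time reversal of the same coefficients. Put $\sigma=0$ and $s=0$ elsewhere.

Let $A(t)=M_{s(t)}\oplus\mathrm{Id}_{n-2}$. Let $\Omega$ be a bounded Lipschitz domain whose boundary contains the resulting graph, times a cube if $n>2$.

By (20), for each $m$ and $r=r_m$ there is a box $T_{6r}$ carrying a solution $v$ with
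$$0\le v\le Cr,\qquad v=0\text{ on }\Delta_{6r},\qquad\operatorname{avg}_{\Delta_r}|\partial_Av|^q\to\infty\quad(m\to\infty).\tag{24}$$
A second box carries an adjoint solution with the same properties.

**The Dirichlet estimate fails.** Take the adjoint solution $v$. Let $u$ have Lipschitz data $f$ supported in $\Delta_r$. Let $\zeta$ be a cutoff equal to $1$ on $T_r$ and to $0$ outside $T_{2r}$. Apply Green's formula on $\{\mu>h\}$ and let $h\to0$. The limit is justified by (22) and the continuity of $u$. With Caccioppoli's inequality for $v$, we get
$$\Big|\int f\,\partial_Av\Big|=\Big|\iint u\,\big(v\,\partial_t\zeta+2A\nabla v\cdot\nabla\zeta+v\,A:\nabla^2\zeta\big)\Big|\lesssim|\Delta_r|\big(\operatorname{avg}_{T_{2r}}u^2\big)^{1/2}\lesssim|\Delta_r|^{1/q}\|Nu\|_{q'}.$$
If the Dirichlet estimate held for $p=q'$, duality would bound $\operatorname{avg}_{\Delta_r}|\partial_Av|^q$ independently of $m$. This contradicts (24). The estimate for a smaller $p$ would imply the one for $q'$, by interpolation with the maximum principle.

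**The regularity estimate fails.** We use a comparison argument as in [KP]. Take the forward solution $v$. Let $\psi\ge0$ be a cutoff that equals $1$ on $T_{4r}\setminus T_{2r}$ and vanishes on $T_r$ and outside $T_{5r}$. Let $u$ have data $f=r\psi$. Then
$$\|f\|_p+\|\nabla_Tf\|_p+\|D_t^{1/2}f\|_p\lesssim|\Delta_r|^{1/p}.$$
Boundary Hölder continuity and Harnack's inequality give $u\gtrsim r$ on the part of the parabolic boundary of $T_{3r}$ that lies in $\Omega\times\mathbb R$. Hence $v\le Cu$ in $T_{3r}$.

Both functions vanish on $\Delta_r$. Poincaré's inequality on shrinking boxes therefore gives, almost everywhere on $\Delta_r$,
$$|\partial_Av|\lesssim\mathcal C_r(\nabla u)\lesssim\mathcal M(\widetilde N(\nabla u)).$$
The regularity estimate for any $p\ge q$ would thus bound $\operatorname{avg}_{\Delta_r}|\partial_Av|^p$ independently of $m$. This again contradicts (24). ∎
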